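\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}

\title{Short Proofs for Online Matching with\\ Size-Based and Convex Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gan, Sun and Umboh (2026) showed that online min-cost perfect matching with size-based delay (MPMD-Size) has deterministic competitive ratio $\Theta(2^n)$, and randomized competitive ratio $\Omega(n)$ and $O(n^2)$, on every $n$-point metric. We give a much shorter proof. Treat the moves of a metrical task system algorithm as edges of a graph, and match two pending requests whenever a path joins them. The handshake lemma then shows that matching costs no more than the task system, and this one fact serves for both the upper and the lower bounds. The deterministic proof is self-contained and gives the exact ratio $2^n-1$.

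We also give a short, self-contained proof of their second result: convex polynomial delays with $f'(0)>0$ (MPMD-Convex) admit an $O(1)$-competitive deterministic algorithm on uniform metrics.
\end{abstract}

\section{Introduction}

In an online problem with delay, a request may be left waiting, at a price, in the hope of serving it more cheaply later. Min-Cost Perfect Matching with Delay (MPMD), due to Emek et al.~\cite{EKW}, is a basic example. Here $m$ requests appear over time in an $n$-point metric space and have to be paired up. Each pair has a \emph{connection cost}, the distance between its two requests, and waiting has a \emph{delay cost}. A game server faces this choice when it decides whether to start an uneven game now or to wait for a better opponent.

\paragraph{Delay costs.}
We consider two ways of pricing the wait. Under \emph{size-based} delay~\cite{DU}, each time step is charged according to how many requests are pending, by a monotone function that is revealed only in that step. Under \emph{convex} delay~\cite{LPWW}, a request that waits for time $x$ is charged $f(x)$, for a fixed convex function $f$. In both models we want competitive ratios that do not depend on $m$.

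\subsection{Our Contributions}

We give simpler proofs of the three main theorems of Gan, Sun and Umboh~\cite{GSU}.

\paragraph{Size-based delay (MPMD-Size).}

\begin{theorem}\label{thm:det}
On each $n$-point metric, MPMD-Size has deterministic competitive ratio exactly $2^n-1$.
\end{theorem}

\begin{theorem}\label{thm:ran}
On each $n$-point metric, MPMD-Size has randomized competitive ratio $\Omega(n)$ and $O(n^2)$ against an oblivious adversary.
\end{theorem}

Theorem~\ref{thm:det} is stated as $\Theta(2^n)$ in~\cite{GSU}, although the exact value also follows from their reductions together with~\cite{BLS}. We prove it from first principles, and our upper bound needs no additive constant. Theorem~\ref{thm:ran} uses two outside results, from~\cite{BCLL,BCR}; the proof in~\cite{GSU} rests on the same two papers.

\paragraph{Convex delay (MPMD-Convex).}

\begin{theorem}\label{thm:convex}
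Let $f$ be a polynomial that is non-negative and convex on $[0,\infty)$ and has $f'(0)>0$, and let $\delta>0$. On uniform metrics with distance $\delta$, MPMD with delay $f$ has a deterministic algorithm whose competitive ratio depends only on $f$ and $\delta$.
\end{theorem}

Table~\ref{tab} shows where the proofs become shorter.

\begin{table}[h]
\centering\small
\begin{tabular}{p{0.23\textwidth}p{0.40\textwidth}p{0.27\textwidth}}
\toprule
Step & Proof in~\cite{GSU} & This paper\\
\midrule
Normal forms & smart matching algorithms and lazy task system algorithms & not needed\\
Schedule to matching & a potential function and an injection; a separate argument for the lower bounds & one parity count\\
Lower bounds & general tasks simulated by single-state tasks & single-state tasks used directly\\
Convex delay & two timeouts, two case analyses and a potential function & one timeout and three linear inequalities\\
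\bottomrule
\end{tabular}
\caption{The two proofs compared.}\label{tab}
\end{table}

\subsection{Our Techniques}

\paragraph{MPMD-Size.}
We keep two ideas of~\cite{GSU}. One is to record only the parity of the number of matched requests at each point, which gives a metrical task system (MTS) with $2^{n-1}$ states. The other is to use threshold delay functions for the lower bounds.

The difficulty is that an MTS algorithm may ``match'' two points at which nothing is pending. The algorithm of~\cite{GSU} deals with this by chasing the MTS state along minimum-cost matchings. We instead store every move as an edge, and spend a path of stored edges whenever it joins two pending requests. The connection cost is then paid for in advance. Each component is left with at most one request, and a parity count bounds the delay. Since this works for every schedule, online or offline, the two problems have the same optimum, and the lower bounds need no second translation.

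Matching along bought paths comes from the algorithm of Azar, Chiplunkar and Kaplan~\cite{ACK} for linear delay on trees. Graphs with prescribed degree parities appear in the analysis of Deryckere and Umboh~\cite{DU}. Our step is to apply the path rule to the moves of an arbitrary MTS schedule.

\paragraph{MPMD-Convex on uniform metrics.}
We use counters and phases as in~\cite{ACK}. As in~\cite{GSU}, we make the algorithm \emph{impatient}: a sufficiently old request takes any partner. The proof in~\cite{GSU} charges each such forced match to the optimum by a case analysis. We charge it to the algorithm's own waiting time. With a long enough timeout, this charge can be absorbed into the left-hand side of the cost bound.

\subsection{Related Works}

\paragraph{Linear and concave delays.}
For linear delay the randomized ratio is $O(\log n)$~\cite{ACK}, and it is $\Omega(\log n/\log\log n)$ on some metrics~\cite{Ash}. Azar et al.~\cite{ARV} extended the upper bound to concave delays. More recently, Ahmadian et al.~\cite{ACKPZ} obtained a deterministic $O(\log m)$ ratio in both models, and Azar et al.~\cite{AGLSU} studied noncrossing delays, which generalize concave ones.

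\paragraph{Convex delay.}
Liu et al.~\cite{LPWW} proved that $f(x)=x^\alpha$ with $\alpha>1$ has deterministic ratio $\Theta(n)$ on uniform metrics. So Theorem~\ref{thm:convex} fails without the hypothesis $f'(0)>0$.

\paragraph{Size-based delay.}
Deryckere and Umboh~\cite{DU} introduced the model and gave the first reduction to MTS, with sets of requests as states. They obtained ratios $O(2^m)$ (deterministic) and $O(m^4)$ (randomized). We know of no proof of the three theorems above other than that of~\cite{GSU}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} recalls MTS. Section~\ref{sec:size} proves Theorems~\ref{thm:det} and~\ref{thm:ran}. Section~\ref{sec:convex}, which is independent of both, proves Theorem~\ref{thm:convex}.

\section{Preliminaries}\label{sec:prelim}

An online algorithm is \emph{$\alpha$-competitive} if its (expected) cost is at most $\alpha\cdot\OPT+\beta$ on every input, where $\beta$ does not depend on the input. The competitive ratio is the infimum of the achievable $\alpha$.

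An MTS~\cite{BLS} consists of a metric space $(\mK,D)$ of $N$ \emph{states} and an initial state $S_0$. Tasks $\rho_1,\dots,\rho_T\colon\mK\to[0,\infty]$ are revealed one at a time, each finite in at least one state. A \emph{schedule} answers $\rho_t$ with a state $S_t$ and pays $D(S_{t-1},S_t)+\rho_t(S_t)$.

Let $w_t(S)$ be the least cost of serving the first $t$ tasks and then moving to $S$. Thus
\[
w_0(S)=D(S_0,S),\qquad w_t(S)=\min_{U\in\mK}\{w_{t-1}(U)+\rho_t(U)+D(U,S)\}.
\]
The \emph{work function algorithm} takes as $S_t$ a state $U$ that attains this minimum for $S=S_{t-1}$. The following bound is classical (see~\cite{BLS,BE}); we include its proof.

\begin{lemma}\label{lem:wfa}
The work function algorithm pays at most $2\sum_{S}\bigl(w_T(S)-w_0(S)\bigr)-w_T(S_T)$.
\end{lemma}

\begin{proof}
Put $g_t=w_t-w_{t-1}$. Omitting a task cannot raise the cost, so $g_t\ge0$. By the choice of $S_t$, step $t$ costs
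\begin{align*}
w_t(S_{t-1})-w_{t-1}(S_t)
&=g_t(S_{t-1})+g_t(S_t)+w_{t-1}(S_{t-1})-w_t(S_t)\\
&\le 2\textstyle\sum_S g_t(S)+w_{t-1}(S_{t-1})-w_t(S_t).
\end{align*}
Sum over $t$ and use $w_0(S_0)=0$.
\end{proof}

The next two results are used only for Theorem~\ref{thm:ran}. Their implied constants are absolute, and the adversary is oblivious.

\begin{fact}[Bubeck, Cohen, Lee and Lee~\cite{BCLL}]\label{fact:upper}
On every $N$-point metric, MTS with finite task costs has an $O(\log^2N)$-competitive randomized algorithm.
\end{fact}

\begin{fact}[Bubeck, Coester and Rabani~\cite{BCR}]\label{fact:lower}
On every $N$-point metric, the randomized competitive ratio of the $(N-1)$-server problem is $\Omega(\log N)$.
\end{fact}

As usual, we describe $N-1$ servers on $N$ points by the one uncovered point, the \emph{hole}. After a request at $U$ the hole must be somewhere other than $U$, and the cost is the distance that the hole travels.

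\section{Reduction between MPMD-Size and MTS}\label{sec:size}

\subsection{Definition of MPMD-Size}

Fix a metric $(V,d)$ with $n\ge2$ points. (For $n=1$, matching immediately is optimal.) In step $t=1,2,\dots$, some requests arrive and a non-decreasing function $f_t\colon\mathbb{N}\to\mathbb{R}_{\ge0}$ is revealed. The algorithm matches any pairs of pending requests that it likes and pays their distances. It then pays $f_t(p_t)$, where $p_t$ is the number of requests still pending.

The total number of requests is even, and all must be matched. We express this by a \emph{closing step} $T$, not announced in advance, in which $f_T(0)=0$ and $f_T(k)=\infty$ for $k\ge1$. Competitive ratios are the same with or without this step, because any leftover requests can be matched for at most $n\cdot\mathrm{diam}(V)$ by pairing co-located ones first.

\subsection{Construction of MTS Metric Space}

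Write $\oplus$ for symmetric difference. The states are the subsets of $V$ of even size, so $N=2^{n-1}$, and $S_0=\varnothing$. \emph{Flipping} a pair $\{u,v\}$ of distinct points turns $S$ into $S\oplus\{u,v\}$ and costs $d(u,v)$. Let $D(S,S')$ be the cost of a cheapest sequence of flips from $S$ to $S'$. This is the shortest-path metric of a connected graph, and $D(S,S')$ depends only on $S\oplus S'$. Let $\Delta$ be its diameter.

Given an instance of MPMD-Size, let $R_t$ be the set of points that receive an odd number of requests in steps $1,\dots,t$. The task for step $t$ is
\[
\rho_t(S)=f_t(|R_t\oplus S|).
\]
In particular, the closing task is $0$ at the state $R_T$ and $\infty$ elsewhere.

\subsection{From MPMD-Size to MTS}

The next lemma is the whole reduction.

\begin{lemma}\label{lem:main}
Every matching solution can be converted online into a schedule of no greater cost. Every schedule can be converted online into a matching solution of no greater cost. In particular, the two problems have the same optimum $\OPT$.
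\end{lemma}

\begin{proof}
Given a matching solution, flip $\{u,v\}$ whenever it matches requests at distinct points $u$ and $v$, and let $S_t$ be the state reached after step $t$. The flips cost as much as the connections. Each point of $R_t\oplus S_t$ holds an odd number of pending requests, so $|R_t\oplus S_t|\le p_t$ and $\rho_t(S_t)\le f_t(p_t)$.

Conversely, given a schedule, maintain a multigraph $H$ on $V$, initially without edges. In step $t$, after the arrivals, do the following.
\begin{enumerate}
\item Add to $H$ one edge for each flip in a cheapest sequence from $S_{t-1}$ to $S_t$.
\item While two pending requests lie in the same component of $H$, match them and delete the edges of a path joining them. (The path is empty if they are co-located.)
\end{enumerate}
By the triangle inequality, a match costs at most the length of the deleted path. So the connection cost is at most the total length of the added edges, which is $\sum_tD(S_{t-1},S_t)$.

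Call a point \emph{odd} if its degree in $H$ plus its number of pending requests is odd. An arrival changes the parity of its point, and a new edge changes the parities of its two ends. A match, together with the deletion of its path, changes no parity. Hence, at the end of step $t$, the odd points are exactly those of $R_t\oplus S_t$. At that time, a component that holds a pending request holds exactly one. Its degrees have an even sum, so it contains an odd point. Therefore $p_t\le|R_t\oplus S_t|$ and $f_t(p_t)\le\rho_t(S_t)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:det} and~\ref{thm:ran}]
By Lemma~\ref{lem:main}, it suffices to find good schedules online.

For Theorem~\ref{thm:det}, use the work function algorithm. The closing task forces $S_T=R_T$ and $w_T(S)=\OPT+D(R_T,S)$. Since $S\mapsto S\oplus R_T$ permutes the states, $\sum_SD(R_T,S)=\sum_SD(\varnothing,S)=\sum_Sw_0(S)$. So Lemma~\ref{lem:wfa} bounds the cost by $2N\cdot\OPT-\OPT=(2^n-1)\OPT$.

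For Theorem~\ref{thm:ran}, use the algorithm of Fact~\ref{fact:upper} until the closing step, and then move to $R_T$ for at most $\Delta$. The ratio is $O(\log^2N)=O(n^2)$.
\end{proof}

\subsection{From Single-State Tasks to MPMD-Size}

To \emph{strike} a state $U$ with penalty $c$ is to present the task that costs $c$ at $U$ and $0$ elsewhere. The following construction is from~\cite{GSU}.

\begin{observation}\label{obs:strike}
In any step, the adversary can strike any state $U$ with any penalty $c>0$.
\end{observation}

\begin{proof}
Release one request at each point of $R_{t-1}\oplus(V\setminus U)$, so that $R_t=V\setminus U$. Let $f_t(k)=c$ for $k\ge n$ and $f_t(k)=0$ for $k<n$. Then $|R_t\oplus S|=n-|U\oplus S|$, which reaches $n$ only for $S=U$.
\end{proof}

We end each sequence of strikes with a closing step, in which one more request arrives if the total would otherwise be odd. Any schedule can serve this step for at most $\Delta$. In both proofs below, $\mA$ is an $\alpha$-competitive algorithm for MPMD-Size, and $S_1,S_2,\dots$ is the schedule obtained from it by Lemma~\ref{lem:main}. The first proof is the classical averaging argument~\cite{BLS,MMS}.

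\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
Let $\mA$ be deterministic, let $\mu$ be the least distance between distinct states, and fix $0<\varepsilon<\mu$. In each step $t<T$, strike $S_{t-1}$ with penalty $\varepsilon$. The schedule pays $\varepsilon$ if it stays, and $D(S_{t-1},S_t)\ge\mu$ if it moves. So its cost $C$ over these steps tends to infinity with $T$.

Maintain $2N-1$ offline schedules so that, when task $t$ appears, one is at $S_{t-1}$ and two are at every other state. They serve the task where they stand, for $\varepsilon$ in total. Afterwards, if $S_t\ne S_{t-1}$, one of them moves from $S_t$ to $S_{t-1}$, which restores the arrangement. Together they pay $\varepsilon+D(S_{t-1},S_t)$, at most $1+\varepsilon/\mu$ times what the online schedule pays in this step. Each also pays at most $\Delta$ to reach its starting state and at most $\Delta$ to close. Averaging over them gives
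\[
C\le\alpha\cdot\OPT+\beta\le\alpha\left(\frac{1+\varepsilon/\mu}{2N-1}\,C+2\Delta\right)+\beta .
\]
Letting $T\to\infty$ and then $\varepsilon\to0$ yields $\alpha\ge2N-1=2^n-1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ran}]
We use $\mA$ to solve the $(N-1)$-server problem on $(\mK,D)$, with the hole starting at $\varnothing$. On request $U_t$, strike $U_t$ with penalty $2\Delta$. Put the hole at $S_t$ if $S_t\ne U_t$, and at any other state if $S_t=U_t$. Each such detour adds at most $2\Delta$ to the distance travelled, and the schedule pays that penalty. So the hole costs no more than $\mA$.

The matching instance depends only on the requests $U_t$, so the adversary remains oblivious. An optimal path for the hole is a schedule that avoids every strike, so $\OPT$ exceeds the optimal server cost by at most $\Delta$. Our server algorithm is therefore $\alpha$-competitive, and Fact~\ref{fact:lower} gives $\alpha=\Omega(\log N)=\Omega(n)$.
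\end{proof}

\section{MPMD-Convex on Uniform Metrics}\label{sec:convex}

Time is now continuous. An even number of requests arrive, and a request that waits for time $x$ costs $f(x)$. We may assume $f(0)=0$, since adding the same amount to the cost of every solution cannot raise the ratio. Measure cost in units of $\delta$ and time in units of $\delta/f'(0)$. Then distinct points are at distance $1$ and $f'(0)=1$, so convexity gives $f(x)\ge x$. As $f$ is a polynomial,
\[
K=\sup_{x\ge5}\frac{f(x+5)}{f(x)}<\infty .
\]

\subsection{An Impatient Algorithm}

Each point $v$ has a counter $z_v$, initially $0$. A request is \emph{local} from its arrival until it is matched or sent to the \emph{hub}, a notional waiting place for one request. A request sent to an empty hub becomes its occupant. A request sent to an occupied hub is matched with the occupant at once.
\begin{enumerate}
\item Two local requests at the same point are matched.
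\item While $v$ has a local request, $z_v$ grows at unit rate. When it reaches $1$, it is reset to $0$ and the request is sent to the hub.
\item If the occupant has been in the hub for time at least $4$ and some request is local, one local request is sent to the hub. We call this a \emph{forced move}. It changes no counter.
\end{enumerate}
At each instant, the first applicable rule is applied until none applies. Arrivals are then admitted one at a time, and the same is done after each. No request is local for longer than time $1$. Since the hub holds at most one request and the total is even, all requests get matched.

\subsection{Cost Analysis}

Let $L$ be the total time that requests spend being local, $W$ the total time for which the hub is occupied, and $B$ the number of forced moves. Fix an optimal solution, with total waiting time $W^*$ and connection cost $C^*$. Since $f(x)\ge x$, we have $W^*+C^*\le\OPT$. We order its matches after the algorithm's actions at the same instant.

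\begin{lemma}\label{lem:linear}
$L\le9\,\OPT$ and $W\le10\,\OPT$.
\end{lemma}

\begin{proof}
We show that
\[
4B\le W,\qquad W\le L+\OPT,\qquad L\le4\,\OPT+2B .
\]
Together these give $L\le4\,\OPT+(L+\OPT)/2$, and the lemma follows.

The first holds because each forced move removes an occupant that has been in the hub for time at least $4$. For the second, suppose that the hub is occupied and no request is local. Then an odd number of requests have arrived, so a request is also waiting in the optimal solution. Thus $W\le L+W^*$.

For the third, fix a point $v$ and cut the execution into phases $1,2,\dots$ at the resets of $z_v$. Let $\ell_i\le1$ be the growth of $z_v$ in phase $i$; it equals $1$ in every phase but the last. A \emph{disturbance} is a forced move from $v$, or a match of the optimal solution between $v$ and another point. Let $c_i$ be the number of disturbances in phase $i$ plus the waiting time of the optimal solution at $v$ in that phase, and let $c_0=0$. We claim that
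\[
\ell_i\le c_{i-1}+c_i .
\]
This is clear if phase $i-1$ or phase $i$ has a disturbance, so suppose that neither does. Call $v$ \emph{aligned} if the number of local requests at $v$ has the same parity as the number of requests pending at $v$ in the optimal solution. Initially $v$ is aligned, and its status changes exactly at resets and disturbances. So $v$ is aligned throughout some phase $j\in\{i-1,i\}$ with $j\ge1$. In that phase the optimal solution has a request waiting at $v$ whenever $z_v$ grows. Hence $c_j\ge\ell_j\ge\ell_i$, which proves the claim.

Summing over all phases and points gives $L\le2(W^*+2C^*+B)\le4\,\OPT+2B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
A match with a nonzero connection cost takes place at the hub, and the occupant got there by a counter reset. Each reset uses up one unit of local time, so the connection cost is at most $L$.

Let request $r$ arrive at time $a_r$ and wait for time $x_r$, so that $\sum_rx_r=L+W$. If $x_r\le10$, convexity gives $f(x_r)\le x_rf(10)/10$.

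If $x_r>10$, let $J_r=(a_r+5,\,a_r+x_r)$. Then $f(x_r)\le Kf(|J_r|)$. Throughout $J_r$, request $r$ has been in the hub for time more than $4$. By Rule~3, no other request is pending and none arrives during $J_r$. So these intervals are pairwise disjoint. Moreover, during $J_r$ the set of requests pending in the optimal solution has odd size and can only shrink, so one of them waits through all of $J_r$. A convex $f$ with $f(0)=0$ satisfies $f(x+y)\ge f(x)+f(y)$, so a request that waits through several of the intervals pays at least the sum of their values $f(|J_r|)$. Hence $\sum_{r:\,x_r>10}f(|J_r|)\le\OPT$.

By Lemma~\ref{lem:linear}, the total cost is at most
\[
L+\frac{f(10)}{10}(L+W)+K\cdot\OPT\le\bigl(9+2f(10)+K\bigr)\OPT .\qedhere
\]
\end{proof}

\begin{remark}
The proof works for every convex $f$ with $f(0)=0$, $f'(0)>0$ and $K<\infty$, such as $e^x-1$. The theorem also extends to every non-decreasing polynomial with $f(0)=0$ and $f'(0)>0$. If its degree is $k$, such a polynomial is within constant factors of the convex function $x+x^k$: their ratio is continuous and positive on $(0,\infty)$, with positive finite limits at both ends.
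\end{remark}

\section{Discussions and Open Problems}

The randomized ratio of MPMD-Size remains between $\Omega(n)$ and $O(n^2)$. Our deterministic upper bound used the fact that $D(S,S')$ depends only on $S\oplus S'$, and it would be interesting to know whether this symmetry helps randomized algorithms too. For MPMD-Convex, our constant depends on $\delta$, as does that of~\cite{GSU}, and we have not addressed non-uniform metrics.

\end{document}
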